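\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WNE}{\textsc{WeightedNonExp}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\Market}{\textsc{Market}}
\newcommand{\pay}{\mathrm{pay}}

\title{Computing a Fixed Point in Polynomial Time\\ under an Unknown Weighted Maximum Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial-time algorithm that finds an $\eps$-fixed point of any Lipschitz map $f:[0,1]^k\to[0,1]^k$ that is nonexpansive under \emph{some} weighted maximum norm. The algorithm has only black-box access to $f$ and is told nothing about the weights. Its running time is polynomial in $k$, $\log(1/\eps)$ and the logarithm of a given bound on the Lipschitz constant.
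\end{abstract}

\section{Introduction}

Each vector $a\in\R^k_{>0}$ defines a \emph{weighted maximum norm} $\|x\|_a:=\max_i a_i|x_i|$. A map $f$ is a $(1-\gamma)$-\emph{contraction} under this norm if $\|f(x)-f(y)\|_a\le(1-\gamma)\|x-y\|_a$ for all $x,y$, and it is \emph{nonexpansive} if the same holds with $\gamma=0$. These norms are the standard setting in which Banach's theorem~\cite{Ban22} is applied to transient dynamic programming~\cite{Vei69,BT89} and to asynchronous iteration~\cite{CM69,BT89}. The weights in such applications usually come from an existence proof, for instance a Perron--Frobenius argument. This does not affect Banach's iteration $x\leftarrow f(x)$, which never consults the norm. The price of that iteration is a running time that can be exponential in $\log(1/\gamma)$.

The fast algorithms for the maximum norm, in contrast, are built around one fixed norm. We ask whether they need to know it. In the problem $\WNE(\eps,\kappa,k)$ we have oracle access to a map $f:[0,1]^k\to[0,1]^k$ that is nonexpansive under $\|\cdot\|_a$ for some \emph{unknown} $a\in[1/\kappa,1]^k$. The goal is an $\eps$-fixed point, that is, a point $x$ with $\|f(x)-x\|_\infty\le\eps$. We call an algorithm efficient if its running time is polynomial in $k$, $\log(1/\eps)$ and $\log\kappa$. The case $\kappa=1$ is the $\ell_\infty$ problem, which contains parity, mean-payoff, simple stochastic and Shapley games.

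\medskip\noindent\textbf{Prior work.}
Chen, Li and Yannakakis~\cite{CLY25} solved the $\ell_\infty$ problem with $O(k\log(1/\eps))$ queries and left polynomial time open. After faster exponential algorithms~\cite{CLY26,FH26} and a quasi-polynomial one~\cite{SF26}, a polynomial-time algorithm came out of OpenAI's work on linear programming~\cite{Ope26}; see the exposition by Fearnley~\cite{Fea26} and the refinement by Comin~\cite{Com26}. That algorithm compares the errors of different coordinates exactly, and so it needs the exact weights.

For unknown norms, polynomial-time algorithms are known when a fixed power of the norm is a polynomial. Anagnostides et al.~\cite{ADF26} handle unknown Mahalanobis norms. Daskalakis, Farina and Zhang~\cite{DFZ26} handle norms $\|Px\|_p$ with $P$ unknown and $p$ a fixed even integer. Both work in a low-dimensional linear space that contains the gradient of that polynomial, and neither applies to maximum norms. It is raised as an open question in~\cite{ADF26} whether contraction under an arbitrary unknown norm is $\mathsf{UEOPL}$-complete.

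\medskip\noindent\textbf{Our contribution.}
We show that the weights are not needed.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for $\WNE(\eps,\kappa,k)$ that runs in time polynomial in $k$, $\log(1/\eps)$ and $\log\kappa$.
\end{theorem}

One cannot obtain this by estimating the weights roughly and rescaling.

\begin{observation}
For $\theta\in(0,1]$, the map $(x_1,x_2)\mapsto(\theta x_2,\min\{1,x_1/\theta\})$ is nonexpansive under $\|\cdot\|_a$ if and only if $a_2=\theta a_1$. Rescaling with any other weights leaves a Lipschitz constant above $1$, and general maps with such a constant require exponentially many queries~\cite{HPV89}.
\end{observation}

If $f$ is a $(1-\gamma)$-contraction under $\|\cdot\|_a$ with fixed point $x^*$, then every $x$ satisfies $\|x-x^*\|_\infty\le\kappa\|x-x^*\|_a\le(\kappa/\gamma)\|f(x)-x\|_\infty$. This gives strong approximation.

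\begin{corollary}
If $f$ is a $(1-\gamma)$-contraction under $\|\cdot\|_a$ for an unknown $a\in[1/\kappa,1]^k$, then a point within $\ell_\infty$-distance $\eps$ of its fixed point can be found in time polynomial in $k$ and $\log(\kappa/(\eps\gamma))$.
\end{corollary}

For Lipschitz maps, the weights can be removed from both the hypothesis and the running time. Call a $k\times k$ matrix a \emph{mixed Jacobian} of $f$ if, for every $i$, its $i$th row is the entrywise absolute value of $\nabla f_i$ at some interior point where $f$ is differentiable. Different rows may use different points.

\begin{theorem}\label{thm:spectral}
Let $f:[0,1]^k\to[0,1]^k$ be $\Lambda$-Lipschitz under the $\ell_\infty$-norm, with $\Lambda\ge1$ given. Suppose that every mixed Jacobian of $f$ has spectral radius at most $1$. Then an $\eps$-fixed point can be found in deterministic time polynomial in $k$, $\log(1/\eps)$ and $\log\Lambda$. The hypothesis holds whenever $f$ is nonexpansive under some weighted maximum norm, however unbalanced its weights are.
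\end{theorem}

For an affine map $x\mapsto Mx+b$, the condition $\rho(|M|)<1$ is the criterion of Chazan and Miranker~\cite{CM69} for the convergence of asynchronous iteration. Theorem~\ref{thm:spectral} says that its nonlinear version, boundary case included, is enough for polynomial time.

The algorithm also solves the total search version, in which nothing is promised about $f$.

\begin{theorem}\label{thm:total}
Given oracle access to an arbitrary map $f:[0,1]^k\to[0,1]^k$, one can find, in time polynomial in $k$, $\log(1/\eps)$ and $\log\kappa$, either an $\eps$-fixed point or a finite set of points on which $f$ is not nonexpansive under $\|\cdot\|_a$ for any $a\in[1/\kappa,1]^k$.
\end{theorem}

\noindent\textit{Remark.}
These results fall short of an algorithm for arbitrary norms, and they do not improve the running time when the norm is known. The degree of our polynomial is very large, and we have not tried to reduce it.

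\medskip\noindent\textbf{Other Related Work.}
The $\ell_2$ case has long been known to be solvable by the ellipsoid method~\cite{STW93}. Haslebacher et al.~\cite{HLSW25} proved polynomial query bounds for all $\ell_p$-norms. For general monotone maps, which need not be nonexpansive under any norm, Batziou et al.~\cite{BFHS26} rule out polynomial time under cryptographic assumptions.

\subsection{Sketch of the Main Algorithm}

Suppose that we guess weights $A$ and run an $\ell_\infty$ algorithm after rescaling. If it fails, it exhibits a pair of points that violates nonexpansiveness. The pair shows that one particular coordinate of $A$ is too large relative to another. The violation can be exponentially small, however, so correcting $A$ in this way can take exponentially many steps. We obtain large corrections by refuting a whole box of weights at once.

\begin{quote}
Given $A$, we can in polynomial time either find an $\eps$-fixed point, or make queries whose answers are inconsistent with \emph{every} weight vector $a$ with $A/2\le a\le A$.
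\end{quote}

The weights consistent with a set of answers are closed under coordinatewise maximum. So there is a greatest consistent vector below $A$, and it must lie below $A/2$ in some coordinate. Finding that coordinate is an explicit $\ell_\infty$ fixed-point problem in the logarithms of the weights (Section~\ref{sec:weights}). We then lower this coordinate of $A$ by a constant factor, and $A$ remains an upper bound on the true weights. The process ends after $O(k\log\kappa)$ such corrections (Section~\ref{sec:algorithm}).

To refute a box, we extend the recursive search of~\cite{Ope26}, following the accounts in~\cite{Fea26,Com26}. That search keeps a market of experts, each of which guesses the fixed point on a constant number of coordinates. It proposes points at which the market as a whole cannot profit, and it shows that the correct experts profit nevertheless. From it we take the recursion, the thresholds read from pivots, the splitting of wealth and the boosting argument. The new element is that each of our experts also guesses the \emph{weights} of its coordinates, as real numbers. The market is still cleared by convex minimization, provided that an expert's stake is proportional to its guessed weight. Inside one box these stakes differ only by a constant factor, which we absorb by charging more for a lost bet than we pay for a won bet. Section~\ref{sec:search} gives a complete proof. At no point does the algorithm determine the true weights.

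\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $\one$ for the all-ones vector. Inequalities between vectors are coordinatewise, and so are medians of points. To \emph{clip} a point to a box is to replace each coordinate by the nearest value allowed by the box. Logarithms without a base are natural. The oracle takes a rational point $x$ and an integer $b$ and returns $f(x)$ to $b$ bits of precision. Running times count bit operations.

We may assume that $\eps\le1$ and that $\kappa$ is a power of two. Let $\gamma$ be the largest power of two that is at most $\eps/8$, and put
\[
\lambda:=\frac{\gamma^2}{4\kappa},\qquad G:=(\lambda\mathbb{Z}\cap[0,1])^k .
\]
As in~\cite{CLY25}, we scale $f$ down to make it a contraction. For $x\in G$, let $F(x)\in[0,1]^k$ be a rational point, with $O(\log(\kappa/\eps))$ bits per coordinate, such that
\[
\|F(x)-(1-2\gamma)f(x)\|_\infty\le\frac{\gamma\lambda}{2\kappa}.
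\]
One oracle call suffices to compute $F(x)$. We store the values, so that $F$ is a function.

\begin{definition}
A point $x\in G$ is a \emph{solution} if $\|F(x)-x\|_\infty\le4\gamma$. A vector $a\in\R^k_{>0}$ is \emph{$\delta$-feasible} for a set $Q\subseteq G$ if $\|F(x)-F(y)\|_a\le(1-\delta)\|x-y\|_a$ for all $x,y\in Q$.
\end{definition}

\begin{lemma}\label{lem:basic}
Every solution is an $\eps$-fixed point of $f$. If $a\in[1/\kappa,1]^k$ and $f$ is nonexpansive under $\|\cdot\|_a$ on $Q\subseteq G$, then $a$ is $\gamma$-feasible for $Q$.
\end{lemma}
\begin{proof}
We have $\|F(x)-f(x)\|_\infty\le3\gamma$, and $7\gamma\le\eps$. This proves the first claim. Distinct points $x,y\in Q$ satisfy $\|x-y\|_a\ge\lambda/\kappa$, and hence
\[
\|F(x)-F(y)\|_a\le(1-2\gamma)\|x-y\|_a+\gamma\lambda/\kappa\le(1-\gamma)\|x-y\|_a .\qedhere
\]
\end{proof}

\section{Characterizing the Feasible Weights}\label{sec:weights}

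Our first lemma shows that feasible weights always come with a point toward which $F$ makes steady progress. It uses McShane's extension formula~\cite{McS34}, in the way that~\cite{CLY25} uses it for the unweighted norm.

\begin{lemma}\label{lem:extension}
Let $Q\subseteq G$ be nonempty and contain no solution. Let $a\in[1/(2\kappa),1]^k$ be $(\gamma/2)$-feasible for $Q$. Then there is $h\in[0,1]^k$ such that
\[
\|F(x)-h\|_a\le\|x-h\|_a-2\lambda\qquad\text{for all }x\in Q.
\]
\end{lemma}
\begin{proof}
Define $E:[0,1]^k\to[0,1]^k$ by
\[
E_i(y):=\min\Big\{1,\ \min_{x\in Q}\Big(F_i(x)+\frac{1-\gamma/2}{a_i}\,\|y-x\|_a\Big)\Big\}.
\]
Each function $a_iE_i$ is $(1-\gamma/2)$-Lipschitz under $\|\cdot\|_a$, so $E$ is a $(1-\gamma/2)$-contraction. Feasibility gives $E=F$ on $Q$. Let $h$ be the fixed point of $E$. For $x\in Q$ we then have $\|F(x)-h\|_a\le(1-\gamma/2)\|x-h\|_a$. Since $x$ is not a solution,
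\[
\frac{2\gamma}{\kappa}<\|F(x)-x\|_a\le2\|x-h\|_a .
\]
So the distance to $h$ drops by at least $(\gamma/2)(\gamma/\kappa)=2\lambda$.
\end{proof}

Next we turn the infeasibility of a box into a constant-factor bound on a single weight. Fix $Q\subseteq G$ and a rational vector $A\in\R^k_{>0}$. Write weights as $a_i=A_i2^{z_i-1}$. The box $A/2\le a\le A$ then corresponds to $z\in[0,1]^k$. For $z\in\R^k$ let
\begin{equation}\label{eq:H}
H_i(z):=\min_{\substack{x,y\in Q\\ F_i(x)\ne F_i(y)}}\ \ \max_{j:\,x_j\ne y_j}\Big(z_j+\log_2\frac{A_j|x_j-y_j|}{A_i|F_i(x)-F_i(y)|}\Big),
\end{equation}
where an empty minimum is $+\infty$. Taking logarithms in the definition of feasibility gives
\begin{equation}\label{eq:feasible}
a\text{ is $\delta$-feasible for }Q\quad\Longleftrightarrow\quad z_i\le H_i(z)+\log_2(1-\delta)\ \text{ for all }i\in[k].
\end{equation}
Inequalities of this kind form a tropical linear system; their connection with mean-payoff games is described in~\cite{AGG12}.

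Put $\nu:=\gamma/16$. Since $\log_2(1-\gamma/2)-\log_2(1-\gamma)\ge\gamma/2=8\nu$, we can in polynomial time replace each logarithm in~\eqref{eq:H} by a rational number so that the resulting functions $\widehat H_i$ satisfy
\begin{equation}\label{eq:Hhat}
H_i+\log_2(1-\gamma)+2\nu\ \le\ \widehat H_i\ \le\ H_i+\log_2(1-\gamma/2)-2\nu .
\end{equation}
Each $\widehat H_i$ is monotone and satisfies $\widehat H_i(z+d\one)=\widehat H_i(z)+d$. Let $S_{Q,A}(z)$ be $\widehat H(z)$ clipped to $[0,1]^k$. Then $S_{Q,A}$ is an explicit self-map of $[0,1]^k$, and it is nonexpansive under the $\ell_\infty$-norm.

\begin{lemma}\label{lem:shrink}
Suppose that no $a$ with $A/2\le a\le A$ is $(\gamma/2)$-feasible for $Q$. Let $z$ be a $\nu$-fixed point of $S_{Q,A}$. Then $z_i\le\nu$ for some $i$. For any such $i$, every $a\le A$ that is $\gamma$-feasible for $Q$ has $a_i\le\frac34A_i$.
\end{lemma}
\begin{proof}
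Write $S=S_{Q,A}$, and suppose that $z_i>\nu$ for all $i$. Then $S_i(z)\ge z_i-\nu>0$, and therefore $\widehat H_i(z)\ge S_i(z)\ge z_i-\nu$. By~\eqref{eq:Hhat} and~\eqref{eq:feasible}, the weights corresponding to $z$ are $(\gamma/2)$-feasible. They lie in the box, which contradicts the assumption.

Now let $z^*\le\one$ correspond to a $\gamma$-feasible vector $a\le A$. Let $d:=\max_j(z^*_j-z_j)$, and let $j$ attain the maximum. Since $z\ge z^*-d\one$, equations~\eqref{eq:Hhat} and~\eqref{eq:feasible} give
\[
\widehat H_j(z)\ \ge\ \widehat H_j(z^*)-d\ \ge\ z^*_j+2\nu-d\ =\ z_j+2\nu .
\]
Thus $\min\{1,z_j+2\nu\}\le S_j(z)\le z_j+\nu$, which forces $z_j\ge1-\nu$. It follows that $d\le1-z_j\le\nu$. If $z_i\le\nu$, we conclude that $z^*_i\le2\nu\le1/2$ and $a_i\le2^{-1/2}A_i\le\frac34A_i$.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

The algorithm relies on the following theorem, which is proved in Section~\ref{sec:search}. It makes no assumption about the oracle $g$.

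\begin{theorem}\label{thm:search}
There is a deterministic algorithm $\Search$ with the following property. It is given $k$, a rational $\lambda\in(0,1]$ and oracle access to a map $g:[0,1]^k\to[0,1]^k$, and it runs in time polynomial in $k$ and $\log(1/\lambda)$. For every $h\in[0,1]^k$ and every $a\in[1,2]^k$, at least one of its query points $u$ satisfies
\[
\|g(u)-h\|_a>\|u-h\|_a-\lambda .
\]
\end{theorem}

Let $A\in[1/\kappa,1]^k$. For $u\in[0,1]^k$, let $x(u)\in G$ be obtained by clipping $(2u_i/A_i)_{i\in[k]}$ to $[0,1]^k$ and rounding to the grid. Define
\[
g_A(u):=\big(A_iF_i(x(u))/2\big)_{i\in[k]} .
\]
A \emph{phase} with parameter $A$ runs $\Search$ on $g_A$ with our value of $\lambda$. Its \emph{record} is the set $Q$ of points $x(u)$ over all queries $u$.

\begin{lemma}\label{lem:phase}
If the record $Q$ of a phase contains no solution, then no $a$ with $A/2\le a\le A$ is $(\gamma/2)$-feasible for $Q$.
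\end{lemma}
\begin{proof}
Suppose that such an $a$ exists, and take $h$ from Lemma~\ref{lem:extension}. Put $\tilde a_i:=2a_i/A_i\in[1,2]$ and $\tilde h_i:=A_ih_i/2\in[0,1]$. Clipping does not increase the distance to $h$, and rounding changes it by at most $\lambda$. So every query $u$ satisfies
\[
\|g_A(u)-\tilde h\|_{\tilde a}=\|F(x(u))-h\|_a\le\|x(u)-h\|_a-2\lambda\le\|u-\tilde h\|_{\tilde a}-\lambda .
\]
This contradicts Theorem~\ref{thm:search}.
\end{proof}

\begin{algorithm}[t]
\caption{Algorithm for $\WNE(\eps,\kappa,k)$}\label{alg:main}
\begin{algorithmic}[1]
\State $A\gets\one$
\While{$A\ge\one/\kappa$}
\State Run a phase with parameter $A$, and let $Q$ be its record.
\State \textbf{if} $Q$ contains a solution \textbf{then return} it
\State Compute a $\nu$-fixed point $z$ of $S_{Q,A}$.\label{line:inner}
\State Choose $i$ with $z_i\le\nu$, and set $A_i\gets\frac34A_i$.
\EndWhile
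\State \textbf{return} ``no valid weights''
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Algorithm~\ref{alg:main}. First let $\kappa=1$. By Lemma~\ref{lem:basic}, the vector $\one$ is $\gamma$-feasible for the record of the first phase. By Lemma~\ref{lem:phase}, that record contains a solution. So the unweighted problem is solved without ever reaching line~\ref{line:inner}. We can therefore use this special case, applied to $S_{Q,A}$, to carry out line~\ref{line:inner} in polynomial time.

Now let $\kappa$ be arbitrary, and let $a^*\in[1/\kappa,1]^k$ be weights under which $f$ is nonexpansive. By Lemma~\ref{lem:basic}, $a^*$ is $\gamma$-feasible for every record. The inequality $a^*\le A$ holds initially. If a phase finds no solution, then Lemmas~\ref{lem:phase} and~\ref{lem:shrink} show that an index $i$ with $z_i\le\nu$ exists, and that $a^*\le A$ still holds after the update. Hence the condition of the loop never fails.

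Each coordinate of $A$ can be lowered at most $\log_{4/3}\kappa$ times before it drops below $1/\kappa$. So one of the first $1+k\log_{4/3}\kappa$ phases finds a solution, and this is an $\eps$-fixed point by Lemma~\ref{lem:basic}. The coordinates of $A$ have $O(\log(2\kappa))$ bits, and $\log(1/\lambda)=O(\log(2\kappa/\eps))$. Every iteration therefore takes polynomial time.
\end{proof}

\section{Searching a Box of Weights}\label{sec:search}

We now prove Theorem~\ref{thm:search}. We use the absolute constants
\[
K:=96,\qquad c:=\tfrac1{200},\qquad \Theta:=64\cdot6^K,\qquad \Gamma:=400\,\Theta,\qquad r:=100\,\Gamma+1 .
\]
Let $\zeta$ be the largest power of two that is at most $\lambda/50$. In this section, to \emph{round} a point of $[0,1]^k$ is to move it to a point of $(\zeta\mathbb{Z}\cap[0,1])^k$ within $\ell_\infty$-distance $\zeta$. Let $D$ be the least odd positive integer with $2^D>k$. Choose an integer $R=O(\log(k/\zeta))$ such that
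\begin{equation}\label{eq:R}
R>\log\big(1+3(D+1)(6k)^{K+1}\zeta^{-2K-2}\big),
\end{equation}
and put $T:=R(r+r^2+\dots+r^D)$. Since $r$ is a constant, $T$ is polynomial in $k$ and $\log(1/\lambda)$.

\subsection{Experts and balanced points}

An \emph{entry} is a triple $(i,\alpha,\beta)\in[k]\times[1,3]\times[0,3]$. It stands for the guess $a_i=\alpha$ and $a_ih_i=\beta$. Its \emph{signed error} at $x\in\R^k$ is $\beta-\alpha x_i$, and its \emph{error} is the absolute value of this number. An \emph{expert} consists of a \emph{type} $\ell\in\{-1,0,\dots,D-1\}$ and $K+1$ entries, numbered $0,\dots,K$. Entry $0$ is called its \emph{pivot}.

We equip the set of experts with the product of counting measure on the discrete data and Lebesgue measure on the $2K+2$ real parameters. The total measure is $(D+1)(6k)^{K+1}$. A \emph{wealth} is a positive function $w$ on the experts, and $|w|$ denotes its integral.

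A \emph{history} of depth $j$ is a list of points $x^0,\dots,x^{j-1}\in[0,3]^k$. Given a history, an expert $E$ of type $\ell$ has the \emph{threshold}
\[
\tau_E:=\begin{cases}
40\zeta&\text{if }\ell=-1,\\
\text{the error of its pivot at }x^\ell&\text{if }0\le\ell<j,\\
+\infty&\text{if }\ell\ge j.
\end{cases}
\]
Let $M_E(x)$ be the largest error at $x$ among its entries $1,\dots,K$. Define the convex functions
\[
U_E(x):=\max\{0,M_E(x)-\tau_E\},\qquad \Phi(x):=\int w(E)\,U_E(x)\,dE .
\]
A point $x\in[0,3]^k$ is \emph{balanced} if $\Phi(x)\le\inf_{\R^k}\Phi+\zeta|w|/T$. Every entry has $\beta/\alpha\in[0,3]$, so clipping to $[0,3]^k$ does not increase $\Phi$. In particular, balanced points exist.

Given $x$ and $v\in\{\pm1\}^k$, put $x':=x+\zeta v$. If $M_E(x')\le\tau_E$, then $E$ \emph{abstains}, and its payoff $\pay_E(x,v)$ is $0$. Otherwise it \emph{bets} on the first of its entries $1,\dots,K$ whose error at $x'$ equals $M_E(x')$, say $(i,\alpha,\beta)$. It \emph{wins} and receives $1$ if the signed error $\beta-\alpha x'_i$ has sign $v_i$. If not, it receives $-3$.

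\begin{lemma}\label{lem:balanced}
If $x$ is balanced, then $\int w(E)\,\pay_E(x,v)\,dE\le|w|/T$ for every $v\in\{\pm1\}^k$.
\end{lemma}
\begin{proof}
It suffices to show that $\zeta\,\pay_E(x,v)\le U_E(x)-U_E(x')$ for every expert, and then to integrate. If $E$ abstains, this holds because $U_E(x')=0$. Otherwise let $E$ bet on $(i,\alpha,\beta)$, and let $\sigma$ be the sign of $\beta-\alpha x'_i$. Then
\[
U_E(x)\ \ge\ \sigma(\beta-\alpha x_i)-\tau_E\ =\ U_E(x')+\zeta\alpha\sigma v_i .
\]
As $1\le\alpha\le3$, the number $\alpha\sigma v_i$ is at least $1$ for a win and at least $-3$ for a loss.
\end{proof}

\subsection{The recursion}

The recursive procedure is Algorithm~\ref{alg:market}. We call an iteration of its loop a \emph{round}, and a call of depth $D$ a \emph{leaf}. The algorithm $\Search$ starts from $w\equiv1$ and repeats the following $R$ times: it sets $(y,w)\gets\Market(\emptyset;w)$ and then queries $g$ at $y$. There are $T$ rounds in total.

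\begin{algorithm}[t]
\caption{$\Market(x^0,\dots,x^{j-1};w)$}\label{alg:market}
\begin{algorithmic}[1]
\If{$j=D$}
\State Let $u$ be the median of $x^0,\dots,x^{D-1}$, clipped to $[0,1]^k$ and rounded.
\State Query $g$ at $u$, and \textbf{return} the rounding of $g(u)$ together with $w$.
\EndIf
\For{$n=1,\dots,r$}
\State Find a balanced point $x$ for $w$ and the history $x^0,\dots,x^{j-1}$.
\State $(y^n,w')\gets\Market(x^0,\dots,x^{j-1},x;w)$
\State For each $i$, set $v_i\gets1$ if $y^n_i>x_i$, and $v_i\gets-1$ otherwise.
\State $w(E)\gets(1-c)\big(1+\pay_E(x,v)/8\big)\,w(E)+c\,w'(E)$ for every expert $E$.
\EndFor
\State \textbf{return} the median of $y^1,\dots,y^r$ together with $w$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:total-wealth}
The final wealth of $\Search$ satisfies $|w|\le3(D+1)(6k)^{K+1}$.
\end{lemma}
\begin{proof}
We claim that a call containing $n$ rounds, counting those of its descendants, multiplies $|w|$ by at most $(1+1/T)^n$. This is clear for a leaf. By induction and Lemma~\ref{lem:balanced}, a round whose child contains $n'$ rounds multiplies $|w|$ by at most
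\[
(1-c)(1+1/T)+c(1+1/T)^{n'}\le(1+1/T)^{n'+1}.
\]
This proves the claim, and the lemma follows from $(1+1/T)^T<3$.
\end{proof}

\begin{lemma}\label{lem:time}
$\Search$ can be implemented in time polynomial in $k$ and $\log(1/\lambda)$.
\end{lemma}
\begin{proof}
The function $\Phi/|w|$ is $3$-Lipschitz under the $\ell_\infty$-norm. So we may take every balanced point on a fixed dyadic grid, with $O(\log(T/\zeta))$ bits per coordinate.

Fix the type of an expert and the coordinates of its entries. There are $(D+1)k^{K+1}$ ways to do this. Signed errors are linear in the remaining $2K+2$ real parameters. So the payoff in one round is determined by the signs of $O(K^2)$ affine functions of these parameters. Every wealth in the algorithm is therefore constant on the open cells of an arrangement of $O(K^2T)$ hyperplanes in the fixed dimension $2K+2$. Its values are rationals with $O(T)$ bits, and they can be computed by replaying the updates.

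For a rational point $x$, adding $O(K^2)$ hyperplanes makes $U_E(x)$ affine in the parameters on each cell. In fixed dimension, the cells can be listed and triangulated in polynomial time. Hence $|w|$ and $\Phi(x)$ can be computed exactly in polynomial time. Finally, a convex function given by a value oracle can be minimized over a box to within additive error $\delta$, in time polynomial in the dimension, the description of the box and $\log(1/\delta)$~\cite[Theorem~4.3.13]{GLS88}. Applying this to $\Phi/|w|$, and then clipping and moving to the grid, gives a balanced point.
\end{proof}

\subsection{A call that fails enriches the correct experts}

Fix $h\in[0,1]^k$ and $a\in[1,2]^k$. Put $e_i(x):=a_i|h_i-x_i|$ and $V(x):=\max_ie_i(x)$. For the rest of the section we assume, toward a contradiction, that
\begin{equation}\label{eq:descent}
V(g(u))\le V(u)-50\zeta\qquad\text{for every query }u .
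\end{equation}
The objects defined below belong to the analysis only.

An entry is \emph{correct} if it lies in $\{i\}\times[a_i,a_i+\zeta]\times[a_ih_i,a_ih_i+\zeta]$ for some $i$. Let $x\in[0,3]^k$ and $x'=x+\zeta v$ with $v\in\{\pm1\}^k$. For a correct entry with coordinate $i$,
\begin{equation}\label{eq:close}
\big|(\beta-\alpha x_i)-a_i(h_i-x_i)\big|\le4\zeta
\qquad\text{and}\qquad
\big|(\beta-\alpha x'_i)-a_i(h_i-x_i)\big|\le7\zeta .
\end{equation}

Consider a call with history $x^0,\dots,x^{j-1}$. A \emph{state} for this call is a triple $\omega=(\ell,i^\circ,p)$, where $-1\le\ell<j$, $i^\circ\in[k]$, and $p$ is a probability distribution on $[k]$. Its \emph{target} is $t:=40\zeta$ if $\ell=-1$, and $t:=e_{i^\circ}(x^\ell)$ otherwise. The state is \emph{admissible} if $t\ge40\zeta$ and, for every $i\in[k]$,
\begin{equation}\label{eq:admissible}
p(i)\ge\frac{9^{n_i}}{k\,(3/2)^j},\qquad\text{where }n_i:=\big|\{m<j:e_i(x^m)>t+20\zeta\}\big| .
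\end{equation}
The call \emph{fails} in state $\omega$ if the point $y$ that it returns has $V(y)>t-20\zeta$.

A state defines a measure $\pi_\omega$ on experts, as follows.
\begin{itemize}
\item The pair (type, coordinate of the pivot) equals $(\ell,i^\circ)$ with mass $1/2$. It equals $(m,i)$ with mass $2^{j-m-2}p(i)$, for each $j\le m<D$ and $i\in[k]$.
\item Independently of this pair, the coordinates of entries $1,\dots,K$ are independent samples from $p$.
\item Given the coordinates, the $K+1$ entries are independent and uniform among the correct ones.
\end{itemize}
The total mass of $\pi_\omega$ is at most $1$. We call the experts of type $\ell$ in its support \emph{active}. They have mass $1/2$, and by~\eqref{eq:close} their thresholds are within $4\zeta$ of $t$. The other experts in the support have threshold $+\infty$ and abstain throughout the rounds of this call.

\begin{lemma}\label{lem:leaf}
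A leaf does not fail in any admissible state.
\end{lemma}
\begin{proof}
If $n_i\ge D/2$ for some $i$, then~\eqref{eq:admissible} gives $p(i)\ge2^D/k>1$, which is impossible. So for every $i$, more than half of the points in the history have $e_i\le t+20\zeta$. This condition confines the $i$th coordinate to an interval, so the median satisfies it as well. Clipping does not increase $V$, and each of the two roundings increases it by at most $2\zeta$. By~\eqref{eq:descent}, the returned point has $V\le t+20\zeta+4\zeta-50\zeta<t-20\zeta$.
\end{proof}

\begin{lemma}\label{lem:win}
Consider a round with balanced point $x$, in which the child returns $y$. Let $t'\ge40\zeta$ satisfy $V(y)\le t'-20\zeta$. An expert that bets on a correct entry whose coordinate $i$ has $e_i(x)\ge t'-14\zeta$ wins.
\end{lemma}
\begin{proof}
Since $e_i(y)<e_i(x)$, the number $y_i-x_i$ is nonzero and has the sign of $h_i-x_i$. So $v_i$ is that sign. Since $e_i(x)>7\zeta$, equation~\eqref{eq:close} shows that the signed error of the entry at $x'$ has the same sign.
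\end{proof}

\begin{lemma}\label{lem:fail}
Suppose that a call receives the wealth $w_{\rm in}$, returns the wealth $w_{\rm out}$, and fails in an admissible state $\omega$. Then
\[
\int\log\frac{w_{\rm out}}{w_{\rm in}}\,d\pi_\omega\ \ge\ \Gamma .
\]
\end{lemma}
\begin{proof}
We use downward induction on the depth $j$. For $j=D$ there is nothing to prove, by Lemma~\ref{lem:leaf}. Let $j<D$, let $\omega=(\ell,i^\circ,p)$ have target $t$, and write $\pi=\pi_\omega$. We first study a single round. It starts with wealth $w$, chooses the balanced point $x$, and receives $(y,w')$ from its child.

\medskip\noindent\textbf{States for the child.}
Order the coordinates by decreasing $e_i(x)$. In this order, divide $[0,1)$ into consecutive half-open intervals $I_i$ of lengths $p(i)$. Let $\iota(s)$ be the coordinate whose interval contains $s$, and put $t_s:=e_{\iota(s)}(x)$. Thus $t_s$ is nonincreasing in $s$. Define
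\[
p'(i):=\tfrac23\big(p(i)+8\,|I_i\cap[0,1/16)|\big).
\]
This is a probability distribution with $\frac23p\le p'\le6p$. Moreover, $p'(i)=9\cdot\frac23\,p(i)$ whenever $I_i\subseteq[0,1/16)$.

Call the round \emph{light} if $t_{1/16}\le t+20\zeta$, and \emph{heavy} otherwise. In a light round we give the child the state $(\ell,i^\circ,p')$, whose target is $t$. In a heavy round we consider all the states $(j,\iota(s),p')$ with $s\in[1/32,1/16)$. Their targets are the numbers $t_s$, which satisfy $t<t_s\le t_{1/32}$.

All these states are admissible. Indeed, the target does not decrease, so the old points of the history contribute no more to $n_i$ than before. If the new point $x$ contributes to $n_i$, then $e_i(x)>t_{1/16}$. In that case $I_i\subseteq[0,1/16)$, and $p'(i)$ has the required extra factor of $9$.

Let $\pi'$ be the measure of the child's state in a light round. In a heavy round, let $\pi'$ be the average of these measures over a uniform $s\in[1/32,1/16)$. We claim that
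\begin{equation}\label{eq:dominate}
\pi'\le\Theta\,\pi .
\end{equation}
Entries $1,\dots,K$ contribute a factor of at most $6^K$. It remains to compare the masses of the pairs (type, coordinate of the pivot). For types $m>j$, the ratio is at most $2\cdot6$. In a light round, the pair $(\ell,i^\circ)$ has mass $1/2$ under both measures. In a heavy round, the pair $(j,i)$ has mass at most $\frac12\cdot32\,p(i)$ under $\pi'$ and mass $p(i)/4$ under $\pi$. So the ratio never exceeds $64$, which proves~\eqref{eq:dominate}.

\medskip\noindent\textbf{The gain in one round.}
Put $X:=1+\pay/8\in[5/8,9/8]$ and $Y:=w'/w$. The round multiplies the wealth by $(1-c)X+cY$. By concavity, $\log(1+\frac c2Y)\ge\frac c2\log(1+Y)$. Since $(1-c)X\le2$, it follows that
\begin{align*}
\log\big((1-c)X+cY\big)&\ \ge\ \log X+\log(1-c)+\log\big(1+\tfrac c2Y\big)\\
&\ \ge\ \log X-0.01+\tfrac1{400}\max\{0,\log Y\}.
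\end{align*}
Let the \emph{gain} of the round be the integral of the left-hand side against $\pi$. There are three cases.

\smallskip\noindent\emph{Case 1: the round is light and $V(y)\le t-20\zeta$.}
If an active expert bets on an entry with coordinate $i$, the error of that entry at $x'$ exceeds $t-4\zeta$. By~\eqref{eq:close}, $e_i(x)\ge t-11\zeta$, so the expert wins by Lemma~\ref{lem:win}. Hence $X\ge1$ on the support of $\pi$, and the gain is at least $-0.01$.

\smallskip\noindent\emph{Case 2: the round is heavy and $V(y)\le t^*-20\zeta$, where $t^*:=t_{1/32}$.}
The coordinates with $e_i(x)\ge t^*$ have $p$-mass at least $1/32$. So all but a fraction $(31/32)^{96}<0.05$ of the active experts have such a coordinate among their entries $1,\dots,K$. For each of these experts,
\[
M_E(x')\ \ge\ t^*-7\zeta\ >\ t+13\zeta\ >\ \tau_E .
\]
It therefore bets, and by~\eqref{eq:close} it bets on a coordinate $i$ with $e_i(x)\ge t^*-14\zeta$. It wins by Lemma~\ref{lem:win}. The gain is at least
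\[
\tfrac12\big(0.95\log\tfrac98+0.05\log\tfrac58\big)-0.01\ \ge\ 0.03 .
\]

\smallskip\noindent\emph{Case 3: neither of the above holds.}
Then the child fails in every state that we considered for it. By induction, $\int\log Y\,d\pi'\ge\Gamma$. By~\eqref{eq:dominate}, $\int\max\{0,\log Y\}\,d\pi\ge\Gamma/\Theta=400$. The gain is at least $\log\frac58-0.01+1\ge0.03$.

\medskip\noindent\textbf{Summing over the rounds.}
Suppose that more than half of the $r$ rounds fall under Case~1. Then more than half of $y^1,\dots,y^r$ lie in the box $\{y:V(y)\le t-20\zeta\}$. Their median lies in this box too, so the call does not fail. Hence at most half of the rounds fall under Case~1. The gains of the rounds add up to the integral in the statement, which is therefore at least $(0.03-0.01)\,r/2\ge\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
The running time is given by Lemma~\ref{lem:time}. Suppose that the conclusion is false for some $h$ and $a$. Since $\lambda\ge50\zeta$, assumption~\eqref{eq:descent} then holds.

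For the calls of depth $0$, take the state $\omega=(-1,1,p)$ with $p$ uniform. It is admissible and has target $40\zeta$. The point $y$ returned by each such call is queried, so~\eqref{eq:descent} gives $V(y)\ge50\zeta$. Hence all $R$ of these calls fail in state $\omega$. By Lemma~\ref{lem:fail}, the final wealth satisfies $\int\log w\,d\pi_\omega\ge R\,\Gamma\ge R$.

On the other hand, $\pi_\omega$ has total mass at most $1$ and density at most $\zeta^{-2K-2}$. By Jensen's inequality,
\[
\int\log w\,d\pi_\omega\ \le\ \int\log(1+w)\,d\pi_\omega\ \le\ \log\Big(1+\int w\,d\pi_\omega\Big)\ \le\ \log\big(1+\zeta^{-2K-2}|w|\big).
\]
By Lemma~\ref{lem:total-wealth} and~\eqref{eq:R}, the last expression is less than $R$. This is a contradiction.
\end{proof}

\section{A Criterion without Weights}

We derive Theorem~\ref{thm:spectral} from Theorem~\ref{thm:main}. The weights come from the usual policy-improvement argument of dynamic programming, as in~\cite{Vei69}.

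\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $\mathcal M$ be the closure of the set of mixed Jacobians. It is nonempty by Rademacher's theorem. It is compact, and it is closed under replacing a row of one member by the corresponding row of another. Every $M\in\mathcal M$ is nonnegative, has row sums at most $\Lambda$, and by continuity has spectral radius at most $1$.

Put $\delta:=\eps/2$. For $M\in\mathcal M$, the matrix $N_M:=I-(1-\delta)M$ has inverse $\sum_{n\ge0}(1-\delta)^nM^n\ge I$. So the vector $u_M:=N_M^{-1}\one$ is at least $\one$. Every eigenvalue of $N_M$ has modulus at least $\delta$, and hence $|\det N_M|\ge\delta^k$. By Hadamard's inequality, every cofactor of $N_M$ has absolute value at most $(1+\Lambda)^k$. Cramer's rule now gives
\[
\one\le u_M\le\kappa\one,\qquad\text{where }\kappa:=k\big((1+\Lambda)/\delta\big)^k .
\]

Choose $M\in\mathcal M$ so that the sum of the coordinates of $u:=u_M$ is as large as possible. We claim that $M'u\le Mu$ for every $M'\in\mathcal M$. If not, then replacing one row of $M$ gives a matrix $M''\in\mathcal M$ for which $(M''-M)u$ is nonnegative and nonzero. The vector
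\[
u_{M''}-u=(1-\delta)\,N_{M''}^{-1}(M''-M)u
\]
is then also nonnegative and nonzero, contrary to the choice of $M$. Consequently
\[
(1-\delta)M'u\le(1-\delta)Mu=u-\one\le u\qquad\text{for all }M'\in\mathcal M .
\]

Let $a_i:=1/u_i\in[1/\kappa,1]$. The last inequality says that, almost everywhere, the Jacobian of the Lipschitz map $(1-\delta)f$ has operator norm at most $1$ under $\|\cdot\|_a$. Since the cube is convex, $(1-\delta)f$ is nonexpansive under $\|\cdot\|_a$. Theorem~\ref{thm:main} finds a $\delta$-fixed point of this map, and such a point is an $\eps$-fixed point of $f$. The running time follows from $\log\kappa=O(k\log(2\Lambda/\eps))$.

For the last claim, suppose that $f$ is nonexpansive under $\|\cdot\|_a$ for some positive $a$. The positive vector $u=(1/a_i)_{i\in[k]}$ then satisfies $Mu\le u$ for every mixed Jacobian $M$. Hence every such $M$ has spectral radius at most $1$.
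\end{proof}

\section{Promise Problem versus Total Search Version}

Lemmas~\ref{lem:extension}, \ref{lem:shrink} and~\ref{lem:phase} concern only the recorded answers, so they hold for every $f$. The map $S_{Q,A}$ is also nonexpansive whatever the answers are. Algorithm~\ref{alg:main} is therefore well defined without the promise.

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Run Algorithm~\ref{alg:main}. It stops after $O(k\log(2\kappa))$ phases, because every unsuccessful phase lowers a coordinate of $A$ by a constant factor. If it returns a solution, we have an $\eps$-fixed point. Otherwise we output the union $Q^*$ of all the records.

Suppose that $f$ were nonexpansive on $Q^*$ under $\|\cdot\|_a$ for some $a\in[1/\kappa,1]^k$. By Lemma~\ref{lem:basic}, $a$ would be $\gamma$-feasible for every record. By Lemma~\ref{lem:shrink}, the inequality $a\le A$ would then hold throughout. But the loop ended with $A_i<1/\kappa$ for some $i$, which is a contradiction.
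\end{proof}

\section{Conclusions and Discussions}

Fixed points under weighted maximum norms can be approximated in polynomial time by an algorithm that, like Banach's iteration, is not told the norm. Together with~\cite{ADF26}, this covers both classical kinds of unknown norm: those whose ball is an ellipsoid, and those whose ball is an axis-parallel box.

We have not resolved the problem for general norms. Our proof uses the shape of the ball in three places. Coordinatewise medians stay in a box that contains a majority of the points. Each facet is described by two numbers, which keeps the space of experts low-dimensional. Finally, partial contractions extend to the whole cube. A natural next case is a box in an unknown basis, where the first two of these tools are no longer available to the algorithm.

The outer loop also uses nonexpansiveness between pairs of query points, whereas Theorem~\ref{thm:search} needs only progress toward the fixed point. We do not know whether progress toward the fixed point is enough for polynomial time when the weights are completely unknown. It would also be valuable to find an algorithm of small degree, even for $\kappa=1$, where there remains a wide gap between the query bound of~\cite{CLY25} and the known polynomial-time algorithms.

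\end{document}
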